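# Two auxiliary fields remove the cost of constraint in conservative control of diffusive systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The least work needed to drive a diffusing particle between two energy landscapes is set by optimal transport, but reaching this bound generally requires control of the potential at every point. A controller with few parameters is confined to a submanifold of the global thermodynamic manifold, on which distances can be exponentially longer. Here we show that this cost of constraint can be made arbitrarily small with a number of additional parameters that depends on neither the system nor the required accuracy. For overdamped dynamics in a periodic box of dimension at least two, any smooth compact control set can be supplemented with two fixed potentials, varied only in amplitude, so that the exact minimum work is within $\epsilon/(1+\tau)$ of its full-control value for all durations $\tau$ and all endpoints. Thermodynamic distances likewise approach those of the global manifold. A single additional potential suffices for any bounded range of durations. An explicit example shows that both numbers are optimal, and that the potentials must in general become increasingly deep or finely structured as $\epsilon\to0$.

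## I. Introduction

A machine that completes its task in finite time consumes more work than equilibrium thermodynamics requires. The size of the excess depends on the system's dynamics and on what its operator is able to manipulate. An experimenter typically varies a handful of quantities, such as the position of a trap or the strength of a field, while the energy landscape has infinitely many degrees of freedom. It is natural to ask how many of these must be controlled in order to drive the system efficiently.

For overdamped dynamics with unrestricted control, minimum-work protocols follow from optimal transport [1,2]. Finitely many parameters realize these protocols in special cases, notably harmonic traps [3,4]. Otherwise the optimum under limited control is usually found numerically, one control set at a time [5]. Related work has bounded entropy production for constrained families of energy functions [6] and studied controllability of the Fokker-Planck equation with a reduced number of controls [7].

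For slow driving the problem becomes geometric, and minimum-work protocols are geodesics of a friction tensor [8]. Sawchuk and Sivak [9] showed that the friction tensor of every conservative control set is inherited from a single *global thermodynamic manifold*, whose points are arbitrary energy landscapes. This geometry coincides with that of optimal transport, both for diffusions [2] and in a discrete form on graphs [10]. The submanifold structure implies that constraints can only lengthen distances. Reference [11] calls the difference the *cost of constraint* and asks when a few well-chosen parameters achieve minimal dissipation. For discrete systems it gives sufficient conditions based on symmetry and convexity.

In this paper, we prove a sharp converse to the submanifold inequality of Ref. [9] for diffusive systems, with no assumption of symmetry or Gaussianity. One auxiliary field brings the exact minimum work arbitrarily close to the full-control bound over any bounded range of durations (8). Two auxiliary fields do so for all durations at once, and also recover the global thermodynamic distance (9). Neither number can be reduced (10).

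The construction combines classical tools: averaging over rapidly oscillating potentials [12,13], the fact that a layered medium conducts along its layers with its mean conductivity [14], and Bernstein polynomials [15]. The lower bound uses Lévy's horizontal-chord argument [16].

## II. Conventions and assumptions

We consider overdamped diffusion on the torus $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, in units where $k_{\rm B}T$ and the diffusion coefficient equal one. A potential $V$ is identified with its equilibrium distribution $\pi\propto e^{-V}$. Under a protocol $\pi(t)$ leading from $\pi_0$ to $\pi_1$ in time $\tau$, the system's distribution obeys

$$
\partial_tp=\nabla\cdot[\pi\nabla(p/\pi)],\qquad p(0)=\pi_0 . \tag{1}
$$

Protocols are smooth in $x$, and continuous and piecewise smooth in $t$. Jumps arise as limits, and minima over protocols are understood as infima. Integrals without a measure run over $\Omega$, $\|\cdot\|_\infty$ is the supremum over $x$, and $\Delta^{-1}$ is the inverse Laplacian on functions of zero mean.

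The *base control set* is any smooth family of potentials $V_u$, with $u$ in a compact convex set $\mathcal U\subset\mathbb R^m$. The endpoints $\pi_0=\pi_{u_0}$ and $\pi_1=\pi_{u_1}$ belong to this family.

An *auxiliary field* is a fixed smooth function on $\Omega$ whose amplitude alone is controlled. With two of them, the potential is

$$
V=V_u-af_1-bf_2 , \tag{2}
$$

so $f_1$ and $f_2$ are the forces conjugate to $a$ and $b$. Both amplitudes must vanish at the start and end of every protocol.

## III. Thermodynamics, control, and geometry

The mean excess work of a protocol is

$$
W[\pi]=-\int_0^\tau\! dt\int p\,\partial_t\ln\pi
=D(p(\tau)\|\pi_1)+\int_0^\tau\! dt\int p\,|\nabla\ln(p/\pi)|^2 , \tag{3}
$$

for relative entropy $D$. The second form follows by differentiating $D(p\|\pi)$ along Eq. (1).

The full-control friction tensor of Ref. [9] assigns to a velocity $\dot\pi$ the squared length [2]

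$$
\|\dot\pi\|^2=\min_{\nabla\cdot J=-\dot\pi}\int\frac{|J|^2}{\pi}
=\max_\phi\frac{\left(\int\phi\,\dot\pi\right)^2}{\int\pi|\nabla\phi|^2}. \tag{4}
$$

In scaled time $s=t/\tau$, the linear-response excess work is $\mathcal A/\tau$, for action

$$
\mathcal A[\pi]=\int_0^1ds\,\|\partial_s\pi\|^2 . \tag{5}
$$

The least action under full control is $\mathcal L^2$, where the global thermodynamic distance $\mathcal L=\mathcal L(\pi_0,\pi_1)$ is the $L^2$-Wasserstein distance [17]. On the torus, $\mathcal L^2\le d/4$.

Beyond linear response, the least excess work under full control is [1,2]

$$
W^*(\tau)=\min_p\left[\frac{\mathcal L^2(\pi_0,p)}{\tau}+D(p\|\pi_1)\right]. \tag{6}
$$

Smooth protocols approach this value. One smooths the optimal transport path, adds the counterdiabatic potential that generates its velocity field, and replaces the endpoint jumps by short ramps.

Appendix A shows that $W^*$ is continuous in $(u_0,u_1,\tau)$ and that, uniformly in the endpoints,

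$$
\lim_{\tau\to0}W^*(\tau)=D(\pi_0\|\pi_1),\qquad
\lim_{\tau\to\infty}\tau W^*(\tau)=\mathcal L^2 . \tag{7}
$$

We write $W_r^*(\tau)$ and $\mathcal L_r$ for the minimum work and the thermodynamic distance when the base set is supplemented with $r$ auxiliary fields. Restricting control can only raise a minimum, so $W_r^*\ge W^*$ and $\mathcal L_r\ge\mathcal L$.

## IV. Completion of a control set

We establish three main results. In the first two, the base control set and the tolerance $\epsilon>0$ are arbitrary, and one choice of fields serves all endpoints $u_0,u_1\in\mathcal U$.

**Result 1.** For every $\tau_{\max}<\infty$ there is an auxiliary field $f_1$ such that

$$
W_1^*(\tau)\le W^*(\tau)+\epsilon\qquad\text{for all }0<\tau\le\tau_{\max}. \tag{8}
$$

**Result 2.** There are auxiliary fields $f_1,f_2$ such that

$$
W_2^*(\tau)\le W^*(\tau)+\frac{\epsilon}{1+\tau}\qquad\text{for all }\tau>0, \tag{9a}
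$$

$$
\mathcal L_2^2\le\mathcal L^2+\epsilon . \tag{9b}
$$

Both bounds hold with $(a,b)$ confined to a fixed compact rectangle.

**Result 3.** In every dimension $d\ge2$ there are endpoints $V_0,V_1$ and a constant $c>0$ with the following property. For the base family $V_u=V_0+u(V_1-V_0)$ and *every* auxiliary field $f_1$,

$$
\mathcal L_1^2\ge\mathcal L^2+c , \tag{10a}
$$

even if $(u,a)$ may range over all of $\mathbb R^2$. If $(u,a)$ is confined to any compact rectangle, then also

$$
\liminf_{\tau\to\infty}\tau W_1^*(\tau)\ge\mathcal L^2+c . \tag{10b}
$$

Thus the second field cannot be dropped from Result 2. Setting $f_1=0$ in Eq. (10b) shows that the field cannot be dropped from Result 1.

Any two potentials lie on a line, and every two-parameter linear control set containing them has the form considered in Result 3. Hence *three* is the smallest number of linear control parameters with which the global distance between arbitrary smooth endpoints can be approached.

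## V. Construction of the auxiliary fields

The fields vary on two length scales. For integer $\delta^{-1}$, we take $f_1(x)=F(x,x/\delta)$ and $f_2(x)=H(x/\delta)$, where $F(x,y)$ and $H(y)$ are smooth and periodic in the cell coordinate $y$. An overbar denotes the average over $y$. Define the two-scale density

$$
\mu(x,y)\propto\pi_u(x)\,e^{aF(x,y)+bH(y)},\qquad\int\bar\mu=1 . \tag{11}
$$

The equilibrium distribution is then $\pi(x)=\mu(x,x/\delta)[1+O(\delta)]$, and $\bar\mu$ is its coarse-grained profile.

The first field must steer $\bar\mu$ along a prescribed path without obstructing the flow of probability. We begin with the second requirement.

### A. Lanes

Corrugations in a potential impede transport across them but not along them. To quantify this, call a smooth symmetric matrix field $M(x,y)$ a *lane tensor* for $\mu$ if

$$
0\le M\le\mu I,\qquad\nabla_y\cdot M=0,\qquad\bar M>0 . \tag{12}
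$$

Given a coarse-grained current $J(x)$, set $j=M\bar M^{-1}J$. Since $M^2\le\mu M$,

$$
\bar j=J,\qquad\nabla_y\cdot j=0,\qquad
\overline{|j|^2/\mu}\le J\cdot\bar M^{-1}J,\qquad
|j|/\mu\le|\bar M^{-1}J| . \tag{13}
$$

If $\partial_s\bar\mu+\nabla\cdot J=0$, then $j(x,x/\delta)$ is an admissible current in Eq. (4) up to a uniform $O(\delta)$ correction (App. B). Therefore

$$
\|\partial_s\pi\|^2\le\int J\cdot\bar M^{-1}J+O(\delta). \tag{14}
$$

For a nonzero integer vector $k$, let $P_k=I-\hat k\hat k^{\mathsf T}$ be the projector onto the layers normal to $k$. A *lane mixture* is a matrix field

$$
B=\sum_{k\in\mathcal K}\alpha_kP_k,\qquad\alpha_k>0,\qquad\sum_k\alpha_k=1, \tag{15}
$$

where the weights are smooth in position and time, and $\mathcal K$ is a finite set containing the coordinate vectors $e_i$. Since $d\ge2$, we have $0<B\le I$.

Lanes can be aligned with any flow. For every smooth vector field $v(x,t)$ on a compact time interval and every $\eta>0$, there is a lane mixture with

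$$
v\cdot B^{-1}v\le|v|^2+\eta . \tag{16}
$$

To see this, fix a small $\kappa>0$. Integer directions are dense and $d\ge2$, so finitely many of the open sets $\{(x,t):|\hat k\cdot v|<\kappa\}$ cover the domain. Take a subordinate partition of unity $\alpha_k^0$ and put

$$
B=(1-\kappa)\sum_k\alpha_k^0P_k+\frac\kappa d\sum_iP_{e_i}\ \ge\ \frac\kappa2I .
$$

The vector $v'=v-Bv$ satisfies $|v'|\le\kappa(1+|v|)$, so

$$
v\cdot B^{-1}v=|v|^2+v\cdot v'+v'\cdot B^{-1}v'\le|v|^2+3\kappa(1+|v|)^2 .
$$

This gives Eq. (16) for small $\kappa$. An arbitrarily small perturbation makes all weights positive, including those of any directions later added to $\mathcal K$.

### B. The tape

We now record an entire curve of distributions in the single function $F$. Let $w(x,\sigma)>0$ be smooth for $\sigma\in[0,1]$, with $w(x,0)=1$, and let $B(x,\sigma)$ be a lane mixture. Let $\chi(\xi)\propto\exp[-1/(1-\xi^2)]$ be the bump on $|\xi|<1$ with unit integral. For an integer $n$ and a large $\Lambda$, define

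$$
\begin{aligned}
T_{\ell k}(x,y)&=\binom n\ell\,(w\alpha_k)(x,\ell/n)\;e^{\Lambda\ell}\,
\chi\!\left(e^{\Lambda\ell}\left[\{k\cdot y\}-\tfrac12\right]\right),\\
F&=\ln\Big(1+\sum_{\ell=1}^n\sum_{k\in\mathcal K}T_{\ell k}\Big),
\end{aligned} \tag{17}
$$

where $\{\cdot\}$ is the fractional part. Each term is a family of parallel lanes, which become narrower and deeper as $\ell$ increases.

For $\Lambda\ge\ln4$, the function $F\ge0$ is smooth and vanishes on a neighborhood of $y=0$. We take $H$ to be any nonzero smooth function $H\ge0$ supported in that neighborhood. The second field is thus a lattice of traps lying between the lanes.

Set $b=0$, restrict $\sigma$ to a compact subinterval of $(0,1)$, and choose the amplitude

$$
a(\sigma)=1+\Lambda^{-1}\ln z,\qquad z=\frac\sigma{1-\sigma}. \tag{18}
$$

For $N$ nonnegative numbers, the ratio of the $a$th power of their sum to the sum of their $a$th powers lies between $N^{-|a-1|}$ and $N^{|a-1|}$. With $C_\Lambda=(1+n|\mathcal K|)^{\max|a-1|}$, which tends to one as $\Lambda\to\infty$, this gives

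$$
C_\Lambda^{-1}\Big(1+\sum T_{\ell k}^a\Big)\le e^{aF}\le C_\Lambda\Big(1+\sum T_{\ell k}^a\Big). \tag{19}
$$

This pointwise bound holds even where lanes cross.

The variable $\{k\cdot y\}$ is uniformly distributed over the cell, so

$$
\overline{T_{\ell k}^a}=\Big[\tbinom n\ell(w\alpha_k)(x,\ell/n)\Big]^a\,z^\ell\int_{-1}^1 d\xi\,\chi^a .
$$

Summing and using Eq. (19), we find that, uniformly,

$$
\lim_{\Lambda\to\infty}\overline{e^{aF}}
=(1-\sigma)^{-n}\sum_{\ell=0}^n\binom n\ell\sigma^\ell(1-\sigma)^{n-\ell}\,w(x,\ell/n). \tag{20}
$$

The function $\overline{e^{aF}}$ is convex in $\ln z$, and its limit is smooth. Comparison with difference quotients on a slightly larger interval then shows that the $\sigma$-derivative also converges uniformly.

The prefactor in Eq. (20) is removed by normalization. The sum is the Bernstein polynomial of $w$, which converges uniformly to $w$ together with its first $\sigma$-derivative as $n\to\infty$ [15].

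The same terms supply a lane tensor. With $\mathcal N=\int\pi_u\overline{e^{aF}}$, set

$$
M=\frac{\pi_u}{C_\Lambda\mathcal N}\sum_{\ell,k}T_{\ell k}^aP_k . \tag{21}
$$

Equation (19) gives $M\le\mu I$. Each $T_{\ell k}$ depends on $y$ only through $k\cdot y$, and $P_kk=0$, so $\nabla_y\cdot M=0$. The limit of $\bar M$ involves the Bernstein polynomial of $wB$, apart from the $\ell=0$ term, whose weight $(1-\sigma)^n$ tends to zero.

Taking $\Lambda\to\infty$ and then $n\to\infty$, we conclude that

$$
\bar\mu\to\rho\equiv\frac{\pi_uw}{\int\pi_uw},\qquad
\nabla_{(\sigma,u)}\bar\mu\to\nabla_{(\sigma,u)}\rho,\qquad
\bar M\to\rho B, \tag{22}
$$

uniformly in $x$, $\sigma$, and $u$. The field $f_1$ therefore acts as a tape, and sweeping its amplitude plays back the recorded distributions.

### C. Tracks

A *track* consists of a smooth full-control protocol $\rho(t)$ from $\pi_{u_0}$ to $\pi_{u_1}$ and a lane mixture $B(t)$. To record it, let $u(t)$ run linearly from $u_0$ to $u_1$, let $\sigma(t)$ run linearly across a closed subinterval of $(0,1)$, and set

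$$
w(x,\sigma(t))=\rho(x,t)/\pi_{u(t)}(x). \tag{23}
$$

Note that $w=1$ at both ends of the track. Any finite collection of tracks fits on one tape: we assign them disjoint subintervals and extend $w$ and the $\alpha_k$ smoothly and positively to $[0,1]$.

A track also serves nearby endpoints $u_0',u_1'$. Playing it along the segment $u'(t)$ between them produces $\rho'\propto\pi_{u'(t)}w$, which has exactly the new endpoints and depends smoothly on them.

Two more parameters appear below, a winding time $\theta$ and a trap amplitude $b_*$. We write $o(1)$ for a quantity that vanishes, uniformly in the endpoints, in the following iterated limit: first $\delta\to0$, then $\theta\to0$ and $b_*\to\infty$, then $\Lambda\to\infty$, and finally $n\to\infty$. Finitely many such quantities can be made small simultaneously by fixing the parameters in the reverse order.

## VI. Dissipation in the completed control set

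The amplitude $a$ must be brought from zero to the start of a track, and returned to zero afterward. Both excursions pass through unwanted parts of the tape. The two subsections below remove their cost in different ways.

### A. Bounded durations

At fixed duration, the tape can be wound so quickly that the coarse-grained distribution has no time to move, yet slowly enough that each cell stays in equilibrium.

Consider a track of duration $t_*$. Let $\rho g$ solve Eq. (1) under the protocol $\rho$, so that $g(0)=1$, and define

$$
\Gamma=\int_0^{t_*}\!dt\,\|\partial_t\ln\rho\|_\infty,\qquad
R^2=\int_0^{t_*}\!dt\int\rho\,\nabla g\cdot(B^{-1}-I)\nabla g . \tag{24}
$$

With $b=0$, we wind $a$ to the start of the track in time $\theta$, play the track, and rewind to $a=0$ in time $\theta$. Appendix C shows that the exact excess work of this protocol satisfies

$$
W\le W[\rho]+\Gamma e^{\Gamma/2}R+o(1). \tag{25}
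$$

The same bound holds for nearby endpoints, with $\rho'$ in place of $\rho$.

Result 1 now follows by compactness. A rapid ramp of $u$ alone costs $D(\pi_0\|\pi_1)$ in the limit. By Eq. (7), the bound (8) therefore holds for all $\tau$ below some $\tau_0>0$.

For each $(u_0,u_1,\tau)\in\mathcal U^2\times[\tau_0,\tau_{\max}]$, choose a smooth protocol $\rho$ of duration $t_*<\tau$ with $W[\rho]<W^*(\tau)+\epsilon/4$. This is possible because $W^*$ is continuous in $\tau$. Then use Eq. (16) with $v=\nabla g$ to make $\Gamma e^{\Gamma/2}R<\epsilon/4$.

All these quantities depend continuously on the endpoints. On a compact neighborhood of the chosen triple, the first two terms of Eq. (25) thus sum to less than $W^*+3\epsilon/4$, and the duration still exceeds $t_*$. Finitely many such neighborhoods cover all triples.

We record the corresponding tracks on one tape and make the $o(1)$ terms smaller than $\epsilon/4$. We take $\theta$ small enough for every protocol to fit in the available time. Any remaining time is spent waiting at the final potential, which costs no work. This proves Eq. (8). The argument is unaffected by additional tracks on the tape.

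### B. Arbitrary durations

The distance $\mathcal L_r$ is independent of speed, so rapid winding cannot reduce it. Instead, we use $f_2$ to hold the distribution in place while the tape moves.

Fix $0<\eta\le1/12$. For each pair of endpoints, choose a smooth path $\rho(s)$ with action below $\mathcal L^2+\eta$, and let $J$ be its optimal current. Applying Eq. (16) to $v=J/\rho$ gives a lane mixture for which

$$
\int_0^1ds\int J\cdot(\rho B)^{-1}J<\mathcal L^2+2\eta . \tag{26}
$$

This strict inequality persists for nearby endpoints, with $\rho'$ and $J'=J-\nabla\Delta^{-1}\partial_s(\rho'-\rho)$. Here we use that $\nabla\Delta^{-1}$ is bounded in the supremum norm (App. B). Finitely many tracks, each with a compact neighborhood of endpoints, therefore cover $\mathcal U^2$.

Let $K_0$ be the maximum of $|(\rho'B)^{-1}J'|$ over these tracks and neighborhoods, and put $K=2K_0+1$. The constant $K$ is fixed before the tape is built.

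To reach the amplitude $a_0$ at the start of a track, we hold $u=u_0$ and move along

$$
(a,b):\quad(0,0)\to(0,b_*)\to(a_0,b_*)\to(a_0,0),
$$

allotting scaled time $\eta$ to each leg. Because $F$ and $H$ have disjoint supports, $\mu\propto\pi_u[e^{aF}+e^{bH}-1]$. The trap weight $Q(b)=\overline{e^{bH}}-1$ increases from zero to infinity with positive derivative.

*Loading the traps.* At $a=0$, we have $\bar\mu=\pi_u$ for every $b$. Equation (14) applies with $J=0$, so the action is $O(\delta)$.

*Winding the tape.* At $b=b_*$,

$$
\bar\mu=\pi_u\frac{\overline{e^{aF}}+Q}{\mathcal N+Q},
$$

so $\partial_a\bar\mu=O(1/Q)$ for fixed $F$. We may take $J=-\nabla\Delta^{-1}\partial_s\bar\mu=O(1/Q)$. Since $e^{aF}\ge1$, the density $\mu$ is bounded below by a constant times $1/Q$, so a constant multiple of $I/Q$ is a lane tensor. The action is therefore $O(1/Q)+O(\delta)$.

*Unloading the traps.* Let $\mu_0$ and $M_0$ be the density and lane tensor (21) at $(a_0,0)$, and let $\nu=Q/(\mathcal N+Q)$ be the trapped fraction. Then

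$$
\mu\ge(1-\nu)\mu_0,\qquad\bar\mu=(1-\nu)\bar\mu_0+\nu\pi_u .
$$

Thus $(1-\nu)M_0$ is a lane tensor, and we may take $J=\dot\nu J_0$ with $J_0=\nabla\Delta^{-1}(\bar\mu_0-\pi_u)$. Varying $\sqrt{1-\nu}$ linearly in time gives $\dot\nu^2/(1-\nu)\le4/\eta^2$. The action is then at most

$$
\frac4\eta\int J_0\cdot\bar M_0^{-1}J_0+O(\delta).
$$

This is $o(1)$, because $w=1$ at the start of the track, so that $\bar\mu_0\to\pi_u$ and $\bar M_0\to\pi_uB>0$ by Eq. (22).

The same formulas show that $\int ds\,\|\partial_s\ln\bar\mu\|_\infty=o(1)$ on all three legs. At the end of the track we return to $(0,0)$ by the reverse construction, with $u=u_1$.

The track itself is played in the remaining scaled time $1-6\eta\ge1/2$. In the track's own parametrization, we use the current $J'-\nabla\Delta^{-1}\partial_s(\bar\mu-\rho')$, which converges uniformly to $J'$. Equations (14), (22), and (26) bound the total action by

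$$
\mathcal A\le\frac{\mathcal L^2+2\eta}{1-6\eta}+o(1). \tag{27}
$$

Since $\mathcal L^2\le d/4$ and $\eta$ is arbitrary, this proves Eq. (9b).

To obtain Eq. (9a), we need a duration beyond which the action controls the exact work, and this duration must not depend on the fine structure of the fields. Once the $o(1)$ terms are small enough, the protocol just constructed satisfies

$$
\partial_s\pi=-\nabla\cdot(\pi v)+\pi r,\qquad|v|\le K,\qquad
\int_0^1ds\,\|r\|_\infty\le\eta . \tag{28}
$$

During playback we take $r=0$, and Eqs. (13) and (B3) give $|v|\le2K_0+o(1)$. On the other six legs, Eq. (B2) gives $v=O(\delta)$ and $r=\partial_s\ln\bar\mu+O(\delta)$.

Appendix D shows that every protocol satisfying Eq. (28) obeys the exact bound

$$
W\le\frac{\mathcal A}{(1-3\eta)\,\tau}\qquad\text{for all }\tau\ge K^2/\eta^2 . \tag{29}
$$

By Eq. (7), we can choose $\tau_1\ge\max(1,K^2/\eta^2)$ such that $\tau W^*\ge\mathcal L^2-\eta$ for all endpoints and all $\tau\ge\tau_1$. For these durations, Eqs. (27) and (29) give $W_2^*-W^*\le C_d\eta/\tau$, where $C_d$ depends only on $d$. This is at most $\epsilon/(1+\tau)$ if $\eta\le\epsilon/(2C_d)$.

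Since $\tau_1$ does not depend on the tape, we may now add the tracks of Sec. VI A, with $\tau_{\max}=\tau_1$ and tolerance $\epsilon/(1+\tau_1)$. Only then do we fix $n$, $\Lambda$, $b_*$, $\theta$, and $\delta$. This proves Eq. (9a) for all durations, with $a\in[0,2]$ and $b\in[0,b_*]$.

## VII. Theoretical synopsis

A linear control set is low dimensional, but its coarse-grained distributions need not lie in any low-dimensional linear family. Averaging $e^{aF}$ over a cell produces a polynomial in $z$ whose coefficients are freely chosen positive functions of position (20). One amplitude can therefore trace any smooth curve on the global manifold. Aligning the lanes with the flow makes the added friction negligible (16).

The remaining difficulty is that the amplitude must return to zero. At bounded duration, the return can outrun the coarse-grained dynamics. In the slow-driving limit it cannot, and a second parameter is needed to open the retraced interval into a loop.

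We next illustrate how large a cost can be removed, and then prove that the loop is necessary.

## VIII. Illustrative examples

Throughout this section, $q$ is the fundamental wavenumber of the torus, so that $\cos qx_1$ has unit period.

### A. Barrier crossing

Consider the tilted double well

$$
V_u=-E\cos2qx_1-u\cos qx_1 ,
$$

with $u\in[-1,1]$ driven from $-1$ to $1$. In Eq. (4), take a test function $\phi(x_1)$ equal to one for $|x_1|\le1/6$, zero for $1/3\le|x_1|\le1/2$, and linear in between.

Wherever $\nabla\phi\ne0$ we have $\cos2qx_1\le-1/2$, so Laplace's method gives $\int\pi_u|\nabla\phi|^2\le CE^{1/2}e^{-3E/2}$. The change in $\int\phi\,\pi_u$ between the endpoints tends to $\tanh1$ as $E\to\infty$. For large $E$, therefore,

$$
\mathcal L_0^2\ge C'E^{-1/2}e^{3E/2},\qquad\text{whereas}\qquad
\mathcal L_2^2\le\mathcal L^2+\epsilon\le\tfrac14+\epsilon . \tag{30}
$$

The last inequality holds because probability need only move along $x_1$, by at most half a period. The cost of constraint grows exponentially with barrier height, while the number of fields needed to remove it stays fixed.

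### B. A transformation that requires two fields

Let

$$
\psi(x)=\frac{(1-\cos qx_1)\cos qx_2}{4q^2},
$$

and let $\rho_s$ be the image of the uniform distribution under $x\mapsto x+s\nabla\psi(x)$. The Hessian of $\psi$ has norm at most $3/4$. For $s\in[0,1]$, this map is therefore a diffeomorphism and the gradient of a convex function.

Such maps are the unique optimal transport maps on the torus [18]. It follows that $\rho_s$ is the unique curve of least action from $\rho_0=1$ to $\rho_1$ [19, Chap. 7].

The plane $x_1=0$ is fixed by every one of these maps. Evaluating the Jacobian there gives

$$
\rho_s=\frac1{1+s\omega},\qquad\omega=\tfrac14\cos qx_2 . \tag{31}
$$

We take the base family $V_u=-u\ln\rho_1$, with endpoints $u=0$ and $u=1$.

For a merely continuous curve of distributions, define the action as the integral of its squared metric speed with respect to $\mathcal L$. Curves of bounded action have uniformly convergent subsequences, and the action is lower semicontinuous under this convergence [19].

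We claim that there is a $c>0$ such that, for every $f_1$, every continuous path $(u(s),a(s))$ from $(0,0)$ to $(1,0)$ has action at least $\mathcal L^2+c$.

Suppose otherwise. Then there is a sequence of fields and paths whose distributions $\pi^{(i)}(s)$ have action tending to $\mathcal L^2$. By compactness and uniqueness, $\pi^{(i)}(s)\to\rho_s$ weakly, uniformly in $s$.

Because $a(0)=a(1)=0$, the continuous function $a(s+\tfrac12)-a(s)$ takes opposite values at $s=0$ and $s=\tfrac12$. It therefore vanishes at some $s_i\in[0,\tfrac12]$. At these two times the auxiliary field contributes identically, so whatever its shape,

$$
\pi^{(i)}(s_i+\tfrac12)\propto\pi^{(i)}(s_i)\,\rho_1^{\lambda_i},\qquad
\lambda_i=u(s_i+\tfrac12)-u(s_i). \tag{32}
$$

Pass to a subsequence with $s_i\to s$. If $\lambda_i\to\pm\infty$ along a further subsequence, the right side would concentrate where $\rho_1$ is maximal or minimal, since the limit $\rho_s$ gives positive weight to every open set. This contradicts the positivity of $\rho_{s+1/2}$. We may thus assume $\lambda_i\to\lambda$, which gives $\rho_{s+1/2}\propto\rho_s\rho_1^\lambda$.

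Substituting Eq. (31) and taking the logarithmic derivative in $\omega$ yields

$$
1+\omega=2\lambda(1+s\omega)\left[1+(s+\tfrac12)\omega\right]\qquad\text{for all }|\omega|<\tfrac14 . \tag{33}
$$

The constant terms require $\lambda=1/2$, and the linear terms then require $s=1/4$. The quadratic terms require $s(s+\tfrac12)=0$. This contradiction proves the claim, and with it Eq. (10a).

For Eq. (10b), fix $f_1$ and a compact rectangle. Consider protocols with $\tau\to\infty$ along which $\tau W$ converges to a finite limit. By Eq. (3), the curves $s\mapsto p(s\tau)$ have action at most $\tau W$, and their final points tend to $\rho_1$. A subsequence thus converges to a curve from $\rho_0$ to $\rho_1$ with action at most $\lim\tau W$.

The accessible potentials are uniformly bounded, so their equilibria satisfy a logarithmic Sobolev inequality with a common constant [20]. Together with Eq. (3), this gives $\int_0^1ds\,D(p\|\pi)\le CW/\tau\to0$. The limiting curve therefore lies in the compact set of accessible equilibria.

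If $1$, $\ln\rho_1$, and $f_1$ are linearly independent, this set is homeomorphic to the rectangle, and the curve lifts to a continuous path from $(0,0)$ to $(1,0)$. If they are dependent, it lifts to such a path with $a\equiv0$ and real $u$. In either case the claim applies, so $\lim\tau W\ge\mathcal L^2+c$. This completes the proof of Result 3.

The example also shows what must be paid as $\epsilon\to0$. The functions $\ln(1+s\omega)$ with $0<s\le1$ are linearly independent modulo constants, since their derivatives have distinct poles. The geodesic $\rho_s$ therefore lies in no finite-dimensional linear control set.

Suppose that a fixed number of uniformly bounded, equicontinuous fields could bring the action arbitrarily close to $\mathcal L^2$ with all control parameters uniformly bounded. The Arzelà-Ascoli theorem would then produce a limiting finite-dimensional control set containing the geodesic. As this is impossible, unbounded depth or unbounded spatial resolution is necessary.

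## IX. Summary and Outlook

Partial-control manifolds inherit their metric from the global thermodynamic manifold [9]. We have shown that, for diffusion in two or more dimensions, the global distances between the points of any such manifold are recovered to arbitrary accuracy after adding two linear control parameters. The same two parameters bring the exact minimum work to the optimal-transport bound, uniformly from instantaneous to quasistatic driving. One parameter suffices at bounded duration, and neither count can be improved.

In particular, no positive lower bound on the cost of constraint can be based on the number of control parameters alone once that number reaches three. Such a bound must also account for the depth or resolution of the available potentials.

The construction is not an experimental design. Its lanes are exponentially narrow, and we have not obtained rates relating $\epsilon$ to depth and resolution. For interacting particles, $x$ is the full configuration, so the fields are many-body potentials. Determining the best trade-off among parameter number, resolution, and dissipation is a natural next problem.

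We have also treated only periodic state spaces with $d\ge2$. In one dimension there is no direction along which to lay the lanes, and a fixed finite graph has no smaller scale on which to record the tape. Whether a bounded number of fields suffices in those settings is not settled here.

## Appendix A: Properties of the full-control minimum

Changing $u_0$ changes $\mathcal L(\pi_0,p)$ by at most the distance between the two initial distributions. Changing $u_1$ changes $D(p\|\pi_1)$ by at most the supremum of the change in $\ln\pi_1$. Both bounds are uniform in $p$, and $\mathcal L$ is bounded, so Eq. (6) is continuous in $(u_0,u_1,\tau)$ for $\tau>0$.

Let $C$ bound $|\nabla\ln(\pi_0/\pi_1)|$ over all endpoints. Then

$$
D(p\|\pi_1)\ge\int p\ln(\pi_0/\pi_1)\ge D(\pi_0\|\pi_1)-C\mathcal L(\pi_0,p).
$$

Minimizing over $\mathcal L(\pi_0,p)$ in Eq. (6) gives $W^*\ge D(\pi_0\|\pi_1)-C^2\tau/4$. The choice $p=\pi_0$ gives $W^*\le D(\pi_0\|\pi_1)$, which proves the first limit in Eq. (7).

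The choice $p=\pi_1$ gives $W^*\le\mathcal L^2/\tau$, so the minimizer satisfies $D(p\|\pi_1)\le d/(4\tau)$. By Pinsker's inequality, $\mathcal L^2(p,\pi_1)\le(d/4)\sqrt{D(p\|\pi_1)/2}$, which tends to zero uniformly. The second limit follows from $\sqrt{\tau W^*}\ge\mathcal L-\mathcal L(p,\pi_1)$.

## Appendix B: Averaging over cells

Here $O(\delta)$ denotes a scalar or vector field bounded by $C\delta$ in the supremum norm. The constant may depend on every parameter of the construction except $\delta$. It is uniform over compact sets of times and endpoints.

If $\phi(x,y)$ is smooth and $\bar\phi=0$, set $\Phi=\nabla_y\Delta_y^{-1}\phi$. The chain rule gives

$$
\phi(x,x/\delta)=\nabla\cdot[\delta\,\Phi(x,x/\delta)]-\delta\,(\nabla_x\cdot\Phi)(x,x/\delta)
=\nabla\cdot O(\delta)+O(\delta). \tag{B1}
$$

Hence $\int\phi(x,x/\delta)=\int\bar\phi+O(\delta)$ for any smooth $\phi$. In particular, the normalization of $\mu(x,x/\delta)$ is $1+O(\delta)$, with time derivative $O(\delta)$. Note also that $\pi$ is bounded below independently of $\delta$.

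Applying Eq. (B1) to $\partial_t\mu-\mu\,\partial_t\ln\bar\mu$, whose cell average vanishes, gives

$$
\partial_t\pi=\pi\,\partial_t\ln\bar\mu+\nabla\cdot O(\delta)+O(\delta). \tag{B2}
$$

Now suppose $\partial_t\bar\mu+\nabla\cdot J=0$, and let $j$ satisfy Eq. (13). Then $\nabla\cdot[j(x,x/\delta)]=(\nabla_x\cdot j)(x,x/\delta)$, and $\partial_t\mu+\nabla_x\cdot j$ has zero cell average. By Eq. (B1),

$$
\partial_t\pi+\nabla\cdot[j(x,x/\delta)]=\nabla\cdot O(\delta)+O(\delta).
$$

The last term has zero integral, since the others do. The gradient of the Green's function on the torus is integrable, so $\nabla\Delta^{-1}$ is bounded in the supremum norm, and that term is also the divergence of an $O(\delta)$ field. Thus

$$
\partial_t\pi+\nabla\cdot[j(x,x/\delta)+O(\delta)]=0 . \tag{B3}
$$

Inserting this current in Eq. (4) and averaging proves Eq. (14).

## Appendix C: Proof of Eq. (25)

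For any smooth $g(x,t)$ and $J(x,t)$, let $j$ be as in Eq. (13), with $j=0$ if $J=0$. Define

$$
h=\frac p\pi-g,\qquad X=\int\pi h^2,\qquad Y=\int\pi|\nabla h|^2,
$$

$$
\gamma=\|\partial_t\ln\bar\mu\|_\infty,\qquad
\mathcal E=\frac{\partial_t(\bar\mu g)+\nabla\cdot J}{\bar\mu},\qquad
\xi^2=\int\overline{|j+\mu\nabla g|^2/\mu}.
$$

With $j$ evaluated at $y=x/\delta$, Eq. (1) becomes

$$
\partial_t(\pi h)=\nabla\cdot(\pi\nabla h)+\nabla\cdot(\pi\nabla g+j)-[\partial_t(\pi g)+\nabla\cdot j].
$$

By Eq. (B1), the last bracket equals $\pi\mathcal E+\nabla\cdot O(\delta)+O(\delta)$. Multiplying by $2h$, integrating, and using Eq. (B2), we obtain

$$
\dot X+2Y\le\gamma X+2\xi\sqrt Y+2\|\mathcal E\|_\infty\sqrt X+C\delta(1+X+Y).
$$

Since $2\xi\sqrt Y\le\xi^2+Y$ and $2\sqrt X\le1+X$, for small $\delta$ this gives

$$
\dot X+\tfrac12Y\le(\gamma+\|\mathcal E\|_\infty+C\delta)X+\xi^2+\|\mathcal E\|_\infty+C\delta . \tag{C1}
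$$

On each stage below, Gronwall's inequality bounds $X$ and $\int dt\,Y$ uniformly for small $\delta$. Equation (B2) then shows that the work on that stage is

$$
-\int dt\int\frac p\pi\,\partial_t\pi=-\int dt\int p\,\partial_t\ln\bar\mu+O(\delta). \tag{C2}
$$

**State after winding.** Take $g=\pi_0/\bar\mu$ and $J=0$. Then $X(0)=0$ and $\mathcal E=0$. For fixed $F$, both $\xi^2$ and $\int dt\,\gamma$ are bounded independently of $\theta$. Equation (C1) therefore gives $X=O(\theta)+O(\delta)$ at the end of the stage. At that moment $g=1+o(1)$ by Eq. (22), so playback begins with $\int\pi(p/\pi-1)^2=o(1)$.

**Playback.** Take $g$ as in Eq. (24) and $J=-\rho\nabla g$. Then $\mathcal E=\partial_t[(\bar\mu-\rho)g]/\bar\mu=o(1)$ and $\int dt\,\gamma=\Gamma+o(1)$. By Eq. (13),

$$
\xi^2\le\int\left[J\cdot\bar M^{-1}J+2J\cdot\nabla g+\bar\mu|\nabla g|^2\right],
$$

and Eq. (22) gives $\int dt\,\xi^2\le R^2+o(1)$. Hence $X\le e^\Gamma R^2+o(1)$ throughout the stage.

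Substituting $p=\pi(g+h)$ into Eq. (C2), the work is at most

$$
-\int dt\int g\,\partial_t\bar\mu+\int dt\,\gamma\sqrt X+O(\delta)
\le W[\rho]+\Gamma e^{\Gamma/2}R+o(1).
$$

**Work of winding and rewinding.** On either stage, take $g=0$ and $J=0$. The initial value of $X$ is one for winding, and is bounded by the playback estimate for rewinding. Equation (C1) then gives $\int dt\,Y\le C_F$, where $C_F$ is independent of $\theta$ once $\delta$ is small enough.

Let $\varphi=\ln(\bar\mu/\bar\mu_{\rm start})$, with $\bar\mu_{\rm start}$ the profile at the start of the stage. Integrating Eq. (C2) by parts in time and using Eq. (1), the work is

$$
-\int p_{\rm end}\,\varphi_{\rm end}-\int dt\int\pi\,\nabla(p/\pi)\cdot\nabla\varphi+O(\delta).
$$

At one end of the stage $a=0$, so $\bar\mu=\pi_u$. At the other end $w=1$, so $\bar\mu=\pi_u+o(1)$. The first term is thus bounded by $\|\varphi_{\rm end}\|_\infty=o(1)$. The second is bounded by $\sup|\nabla\varphi|\sqrt{\theta C_F}$, which vanishes as $\theta\to0$ at fixed $F$.

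Adding the three stages proves Eq. (25).

## Appendix D: Proof of Eq. (29)

Let $h=p/\pi-1$, define $X$ and $Y$ as in App. C, and set $X_*=\max_tX$ and $Y_*=\int_0^\tau dt\,Y$. Initially $X=0$. By Eq. (1), the excess power is

$$
\mathcal P=-\int h\,\partial_t\pi=\tfrac12\dot X+Y+\tfrac12\int h^2\partial_t\pi . \tag{D1}
$$

The second form of Eq. (4) gives $|\mathcal P|\le\|\partial_t\pi\|\sqrt Y$, so

$$
\int_0^\tau dt\,|\mathcal P|\le S\equiv\sqrt{\mathcal AY_*/\tau}.
$$

Equation (28) and an integration by parts give

$$
\left|\tfrac12\int h^2\partial_t\pi\right|\le\frac K\tau\sqrt{XY}+\frac{\|r\|_\infty}{2\tau}X .
$$

For $\tau\ge K^2/\eta^2$, the time integral of the right side is at most

$$
\eta\sqrt{X_*Y_*}+\tfrac12\eta X_*\le\eta(X_*+Y_*).
$$

Put $\Sigma=S+\eta(X_*+Y_*)$. Integrating Eq. (D1) up to an arbitrary time shows that $X_*\le2\Sigma$ and $Y_*\le\Sigma$. Hence $\Sigma\le S+3\eta\Sigma$, and so $Y_*\le S/(1-3\eta)$. Substituting this into the definition of $S$ yields

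$$
W\le S\le\frac{\mathcal A}{(1-3\eta)\,\tau}.
$$
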